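# Delzant's Conjecture and Multiplicity Free Reduced Spaces

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Delzant conjectured, and Knop proved using a theorem of Losev, that a compact multiplicity free Hamiltonian manifold is determined by its moment polytope and its principal stabilizer. For the singular spaces produced by symplectic reduction this is false. We find complete invariants of the equivariant homeomorphism type of such a space, for an arbitrary compact connected group and with no restriction on the singularities. They are the moment polytope and the isotropy data or, equivalently, the moment polytope, a lattice, and certain spherical roots which we call essential. When the invariants agree, the homeomorphism can be chosen symplectic on a dense open set. Only finitely many types share a given polytope and principal stabilizer. This extends to nonabelian groups a theorem of Lian and Song on reduced Delzant spaces.

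## 1. Introduction

Let $1\to A\to G\to L\to 1$ be an exact sequence of compact Lie groups with $L$ connected. Let $M$ be a connected Hamiltonian $G$-manifold with moment map $J$, and suppose that the $A$-moment map $J_A$ is proper. Then $X=J_A^{-1}(0)/A$ is a compact stratified symplectic space [24], usually singular, on which $L$ acts with a moment map $\mu$ induced by $J$. We call $X$ a *reduced $L$-space*.

Fix a maximal torus $T\subset L$ and a Weyl chamber $\mathfrak t_+\subset\mathfrak t^*$. Let $\psi:X\to\mathfrak t_+$ be the map which sends $p$ to the dominant element conjugate to $\mu(p)$. By the nonabelian convexity theorem [23], its image $\Delta$ is a convex polytope. We write $\Delta^\circ$ for its relative interior.

**Definition 1.1.** *A reduced $L$-space is multiplicity free if every fiber of $\psi$ is a single $L$-orbit.*

For a torus these spaces have been studied at length. Delzant [7] showed that the polytope determines the space when it is smooth and the action is effective. Lerman–Tolman [18] treated orbifolds, and Burns–Guillemin–Lerman [6] allowed further isolated singularities. Lian–Song [19] allowed arbitrary reduced spaces. They proved that the polytope determines the equivariant homeomorphism type, though not the smooth structure, provided that all stabilizers are connected, and they conjectured that this proviso can be dropped.

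For nonabelian $L$, Delzant conjectured that a multiplicity free *manifold* is determined by $\Delta$ and the principal stabilizer. After partial results [8][25], this was proved by Knop [17]. The local part of the proof is Losev's theorem [20] that a smooth affine spherical variety is determined by its weights, and there smoothness cannot be dispensed with. Indeed the conjecture fails for reduced spaces, even topologically. With suitable symplectic forms, the $SO(3)$-spaces $S^2\times S^2$ and $\mathbf{CP}^2/\mathbf Z_2$ have the same polytope and trivial principal stabilizer, but only the second has a fixed point. We determine exactly what is missing.

For $c\in\mathfrak t_+$ let $L_c$ be its stabilizer. We regard $\mathfrak l_c^*$ as a subspace of $\mathfrak l^*$ by means of a fixed invariant inner product.

**Definition 1.2.** *Let $c\in\Delta$ and $p\in\mu^{-1}(c)$. The moment cone $\mathcal M_p\subset\mathfrak l_c^*$ is the set of all limits $\lim r_n(\mu(p_n)-c)$ with $r_n>0$, $p_n\to p$ and $\mu(p_n)\in\mathfrak l_c^*$. The isotropy datum at $c$ is the $L_c$-conjugacy class of the pair $(\mathrm{Stab}_L\,p,\ \mathcal M_p)$.*

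There is also a combinatorial invariant. The principal stabilizer is encoded by a lattice $\Lambda$ of weights. The local normal form attaches to each $c\in\Delta$ an affine spherical variety, in general singular, and with it a finite set $\Sigma_c\subset\Lambda$ of spherical roots. In section 4 we single out a subset $\Sigma^e_c\subset\Sigma_c$ of *essential* roots. They are the ones that survive the horospherical contraction of the slice.

**Theorem 1.3.** *Let $X,X'$ be multiplicity free reduced $L$-spaces, obtained from possibly different groups and manifolds. The following are equivalent:*

*i. there is an $L$-equivariant homeomorphism $\varphi:X\to X'$ with $\mu'\circ\varphi=\mu$;*

*ii. $X$ and $X'$ have the same moment polytope, and the same isotropy datum at each of its points;*

*iii. $X$ and $X'$ have the same moment polytope, the same lattice, and the same essential roots at each point;*

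*iv. there is a homeomorphism as in i. which restricts to a symplectomorphism between the dense open manifolds $\psi^{-1}(\Delta^\circ)$ and $\psi'^{-1}(\Delta^\circ)$.*

**Theorem 1.4.** *Consider multiplicity free reduced $L$-spaces up to the above equivalence.*

*i. $X$ is determined by $\Delta$, $\Lambda$ and $\Sigma=\bigcup_c\Sigma_c$.*

*ii. Only finitely many spaces have a given moment polytope and principal stabilizer.*

*iii. If $L$ is a torus acting effectively, then $X$ is determined by $\Delta$.*

Part iii. contains the conjecture of [19]. For manifolds, Losev's theorem recovers $\Sigma$ from $\Delta$ and $\Lambda$, so part i. gives the topological form of Knop's theorem. Some spherical roots are invisible to the topology (Example 5.4), which is why $\Sigma$ itself is not the right invariant.

Let us describe the proof. Over $\Delta^\circ$ there are action-angle coordinates, and the difficulty is to control the angles near $\partial\Delta$. In a local model we take as angles the arguments of the highest weight vectors. The level sets of the moment map are then the minimum sets of an explicit function. This is the Legendre duality familiar from toric geometry, and it is close to Brion's description of the moment polytope [4]. It follows that Moser flows between invariant Kähler potentials do not change the angles. We use this to compare overlapping models in section 3.

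We use it again in section 4, to show that the way generic orbits approach a special orbit is unchanged by Popov's contraction [21] of the slice. Symplectic versions of that contraction appear in [12][13]. Our argument needs the flow only on generic orbits, so no estimate at the singularities is required. In section 5 the local isomorphisms are glued. That step is modelled on [18] and [17].

Two questions are not addressed here: the classification of the smooth structures $C^\infty(X)$, and the determination of which invariants are realized by reductions.

## 2. Local Models and Angle Coordinates

Let $P\subset L^{\mathbf C}$ be the Borel subgroup defined by $\mathfrak t_+$. For $x\in\mathfrak t_+$ let $P_x=L_x^{\mathbf C}U_x\supset P$ be the corresponding parabolic subgroup, with unipotent radical $U_x$, and let $R_x$ be the root lattice of $L_x$. We fix an invariant inner product on $\mathfrak g$ which extends the one on $\mathfrak l$, so that $\mathfrak g=\mathfrak a\oplus\mathfrak l$.

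An invariant strictly plurisubharmonic function $\rho$ defines the Kähler form $dd^c\rho$. Contracting $d^c\rho$ with the action gives a moment map. Signs and constants are chosen so that on $\mathbf C$, with $\rho=|z|^2$, the moment map is $|z|^2$ times the weight of the function $z$. With these conventions, $L^{\mathbf C}/P_x$ has an invariant Kähler form whose moment map is $-x$ at the base point $o$.

### 2.1. *Affine spherical varieties*

An affine spherical $L^{\mathbf C}$-variety is a normal irreducible affine variety $Y$ such that $\mathbf C[Y]=\bigoplus_{\lambda\in\Gamma}E_\lambda$ is a sum of distinct irreducible modules. Its weight monoid is $\Gamma=\Lambda\cap\mathcal C$, where $\Lambda$ and $\mathcal C$ are the lattice and the cone spanned by $\Gamma$. A *basis* is a family of highest weight vectors $f_\lambda\in E_\lambda$ with $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$. The locus where no $f_\lambda$ vanishes is the open $P$-orbit.

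The *root monoid* of $Y$ is generated by the weights $\lambda+\lambda'-\lambda''$ with $E_{\lambda''}\subset E_\lambda E_{\lambda'}$. These weights are sums of positive roots. We use the following results.

- **(S1)** [2] The root monoid is free. Its generators form the linearly independent set $\Sigma(Y)$ of *spherical roots*.
- **(S2)** [20][2] $Y$ is determined up to isomorphism by $\Gamma$ and the cone spanned by $\Sigma(Y)$. Only finitely many $Y$ have a given $\Gamma$ [1].
- **(S3)** [15] The cone spanned by $\Sigma(Y)$ is dual, up to sign, to the cone of invariant valuations. In particular it is unchanged by a finite equivariant surjection of affine spherical varieties.
- **(S4)** [5] Let $x\in\mathcal C$, and let $\lambda\in\Gamma$ lie in the same open face of $\mathcal C$. Then $Y_{[x]}=\operatorname{Spec}\mathbf C[Y][1/f_\lambda]^{U_x}$ is an affine spherical $L_x^{\mathbf C}$-variety with weight monoid $\Lambda\cap(\mathcal C+\mathbf Rx)$, and $\{f_\lambda\ne0\}\cong U_x\times Y_{[x]}$. For $x$ in the interior $\mathcal C^\circ$, $Y_{[x]}$ is the torus $\operatorname{Hom}(\Lambda,\mathbf C^\times)$.

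Let $\Xi\subset\Sigma(Y)$. In the multiplication of $\mathbf C[Y]$, keep only the components $E_\lambda\otimes E_{\lambda'}\to E_{\lambda''}$ with $\lambda+\lambda'-\lambda''\in\mathbf N\Xi$. The result is the graded algebra associated with any integral linear form on $\Lambda$ that is zero on $\Xi$ and positive on the other spherical roots. It defines an affine spherical variety $Y^\Xi$ [21], with the same weight monoid and bases as $Y$, and with spherical roots $\Xi$.

**Lemma 2.1.** *i. The equivariant automorphisms of $Y$ are the maps that multiply each $E_\lambda$ by $\chi(\lambda)$, where $\chi:\Lambda\to\mathbf C^\times$ is a character trivial on $\Sigma(Y)$.*

*ii. $\Sigma(Y_{[x]})=\Sigma(Y)\cap R_x$, and $(Y^\Xi)_{[x]}=(Y_{[x]})^{\Xi\cap R_x}$.*

Proof: Part i. follows from Schur's lemma. For ii., note that $E_\lambda^{U_x}\otimes E_{\lambda'}^{U_x}$ is the eigenspace of the center of $L_x$ in $E_\lambda\otimes E_{\lambda'}$ which contains the top weight. It therefore contains exactly those highest weight vectors whose weight $\lambda''$ satisfies $\lambda+\lambda'-\lambda''\in R_x$. So the multiplication of $\mathbf C[Y]^{U_x}$ consists of these components of the multiplication of $\mathbf C[Y]$. Inverting an $f_\lambda$ as in (S4) only shifts the weights. Finally, a sum of spherical roots lies in $R_x$ only if each term does. $\square$

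### 2.2. *Minimum sets and angles*

A *presentation* of an affine $L^{\mathbf C}$-variety $Y$ consists of the following:

- a compact group $\hat G$ with a surjection onto $L$, whose kernel we call $\hat A$;
- a closed invariant subvariety $W$ of a smooth affine $\hat G^{\mathbf C}$-variety, with $W/\!\!/\hat A^{\mathbf C}=Y$;
- a smooth $\hat G$-invariant strictly plurisubharmonic function $\rho$ on the ambient variety, which tends to infinity faster than $\log(1+|f|)$ for every regular function $f$.

Let $J:W\to\hat{\mathfrak g}^*\supset\mathfrak l^*$ be the moment map. We need two standard facts [14][3].

- **(K1)** Each fiber of $W\to Y$ contains exactly one $\hat A$-orbit of zeros of $J_{\hat A}$. It lies in the closed $\hat A^{\mathbf C}$-orbit of the fiber.
- **(K2)** In a Kähler Hamiltonian $\hat G$-manifold, if $z$ and $k\exp(i\xi)z$ are zeros of the moment map, with $k\in\hat G$ and $\xi\in\hat{\mathfrak g}$, then $\xi$ fixes $z$.

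**Lemma 2.2.** *Let $f_1,\dots,f_r\in\mathbf C[Y]$ be nonzero highest weight vectors of weights $\lambda_j$, where $Y$ is irreducible. Let $x=\sum x_j\lambda_j$ with $x_j>0$. Then the $\hat G_x$-invariant function*
$$u_x=\rho-\sum x_j\log|f_j|^2$$
*attains its minimum on $W$, and every minimum point lies in $J^{-1}(x)$.*

Proof: The growth of $\rho$ gives a minimum point $w$. Differentiating along the preimage of $P$ in $\hat G^{\mathbf C}$ shows that $J(w)$ and $x$ have the same restriction to its Lie algebra. Both are real, so they are equal. For the invariance, note that each $\lambda_j$ is orthogonal to every root orthogonal to $x$. Hence $f_j$ is a semi-invariant of $P_x$. $\square$

Suppose now that $Y$ is spherical, and choose a basis $f_\lambda$. Put $\mathbb T=\operatorname{Hom}(\Lambda,\mathbf R/\mathbf Z)$. Where no $f_\lambda$ vanishes, define the *angle* $\theta\in\mathbb T$ by $\theta(\lambda)=\frac1{2\pi}\arg f_\lambda$. For $x\in\mathcal C^\circ$ we form $u_x$ from a full set of generators of $\Gamma$.

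**Lemma 2.3.** *(Angle Lemma) For $x\in\mathcal C^\circ$, let $Q_x$ be the set of points of $J^{-1}(x)$ at which no $f_\lambda$ vanishes. Then $Q_x$ is a single $\hat G_x$-orbit, it is the minimum set of $u_x$, and $\theta:Q_x/\hat A\to\mathbb T$ is bijective.*

Proof: Let $w,w'\in Q_x$. Their images in $Y$ lie in the open $P$-orbit. So by (K1), $w'=gw$ for some $g\in\hat G^{\mathbf C}$ lying over $P$. Both $(w,o)$ and $g(w,o)=(w',o)$ are zeros of the moment map on $W\times L^{\mathbf C}/P_x$. By (K2), $g=k\exp(i\xi)$ where $\xi$ fixes $(w,o)$. Thus $k\in\hat G_x$, $w'=kw$, and $g$ lies over $L_x^{\mathbf C}$. Together with Lemma 2.2, this proves the first two claims.

The map $\theta$ is onto since $T$ acts transitively on $\mathbb T$. Suppose $\theta(w)=\theta(w')$. Each $|f_\lambda|$ is constant on $Q_x$, so $f_\lambda(w)=f_\lambda(w')$. By (S4) we can then take $g$ over $U_x$. Since $U_x\cap L_x^{\mathbf C}=1$, we get $g\in\hat A^{\mathbf C}$, and $w'\in\hat Aw$ by (K1). $\square$

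Let $\rho_\tau$ be a smooth family of invariant Kähler potentials on a complex manifold. Its *Moser flow* $\phi_\tau$ is generated by the vector field $\zeta_\tau$ with $\iota_{\zeta_\tau}dd^c\rho_\tau=-d^c\dot\rho_\tau$. The flow is equivariant, and $\phi_\tau^*d^c\rho_\tau-d^c\rho_0$ is the differential of an invariant function. Hence it intertwines the symplectic forms and the moment maps.

**Lemma 2.4.** *Suppose that the level set of the moment map of $\rho_0$ through $w$ is, near $w$, a single orbit of $\hat G_x$. Let $f$ be a holomorphic semi-invariant of $\hat G_x$. Then $f(\phi_\tau w)$ is a positive multiple of $f(w)$ for as long as the trajectory exists.*

Proof: The same hypothesis holds at time $\tau$ at the point $\phi_\tau w$. The Hamiltonian vector field of the invariant function $\dot\rho_\tau$ is tangent to the level set. So at $\phi_\tau w$ it equals $\xi_\tau\cdot\phi_\tau w$ for some $\xi_\tau\in\hat{\mathfrak g}_x$. The stabilizer is constant along the trajectory, so $\xi_\tau$ can be chosen continuous in $\tau$. Now $\zeta_\tau$ is $\pm i$ times this vector field. Therefore $\frac d{d\tau}f(\phi_\tau w)=a(\tau)f(\phi_\tau w)$ with $a$ real and continuous. $\square$

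### 2.3. *Local normal form*

From now on $X$ is multiplicity free. Let $c\in\Delta$, and let $G_c$ be the preimage of $L_c$. Then $J^{-1}(c)\subset M$ is a single $G_c$-orbit. Choose a point on it, with stabilizer $H$ and symplectic slice $V$. Give $V$ a compatible invariant Hermitian structure, and let $\Phi$ be its moment map. Put
$$K=H\cap A,\qquad B=H/K\subset L_c,\qquad \mathfrak m=\mathfrak g_c/\mathfrak h,\qquad\mathfrak n=\mathfrak l_c/\mathfrak b .$$

The cross-section $J^{-1}(\mathfrak g_c^*)$ is symplectic near $J^{-1}(c)$, and $M$ is locally induced from it. By the local normal form [10][24], it is there isomorphic to a neighborhood of the central orbit $O=G_c/H$ in
$$N=G_c\times_H(\mathfrak m^*\times V).$$
The moment map of $N$ is $[g,\eta,v]\mapsto g\cdot(\eta+\Phi(v))$, and it corresponds to $J-c$. We call such an isomorphism a *chart* at $c$. When working in a chart we write $J$ for the moment map of $N$, and we measure $x\in\Delta$ from $c$. The dilations
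$$\delta_r[g,\eta,v]=[g,r^2\eta,rv]$$
multiply $J$ by $r^2$. Hence $J$ is proper on $N$, and every nonempty $J^{-1}(x)$ with $x\in\mathfrak l_c^*$ is a single orbit of the stabilizer of $x$.

The reduction of $N$ by $A$ is
$$X_c=L_c\times_B(\mathfrak n^*\times S),\qquad S=\Phi^{-1}(\mathfrak b^*)/K=V/\!\!/K^{\mathbf C}.$$
Let $\mu_S:S\to\mathfrak b^*$ be induced by $\Phi$. It is proper and homogeneous. So the moment cone at the base point $p$ is
$$\mathcal M_p=\{\xi\in\mathfrak l_c^*:\ \xi|_{\mathfrak b}\in\mu_S(S)\}.\tag{2.1}$$

Identify $T^*G_c$ with $G_c^{\mathbf C}$ by $(g,\xi)\mapsto g\exp(i\xi)$. The canonical form is then Kähler, with potential $|\xi|^2$ for a suitable scaling of the norm [11]. Now $N$ is the reduction of $T^*G_c\times V$ by $H$. So $N=G_c^{\mathbf C}\times_{H^{\mathbf C}}V$, with potential $\rho=|\xi|^2+|v|^2$, where $\xi=\eta+\Phi(v)$. Thus $(G_c,N,\rho)$ is a presentation of the normal irreducible variety
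$$Y_c=L_c^{\mathbf C}\times_{B^{\mathbf C}}S .$$

**Lemma 2.5.** *$Y_c$ is a spherical $L_c^{\mathbf C}$-variety. Its cone $\mathcal C_c$ is spanned by $\Delta-c$. The highest weights of the $B^0$-module $\mathbf C[S]$ span the dominant part of $\mu_S(S)$.*

Proof: Let $f\neq 0$ be a highest weight vector of weight $\lambda$. By Lemma 2.2 it is nonzero somewhere on $J^{-1}(\lambda)$, hence everywhere on this orbit. So evaluation at one point is injective on the space of such vectors, and that space has dimension one.

For the cones we use Sjamaar's description of the local moment cone [23]. The dominant values of the moment map of $N$ form the cone spanned by the highest weights of $\mathbf C[N]$. Near $c$ this cone agrees with the moment image of $M$. The same description holds for $V$. Now intersect these cones with $\mathfrak l_c^*$ and with $\mathfrak b^*$ respectively. Taking invariants under the finite groups $A/A^0$ and $K/K^0$ does not change the cones. $\square$

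A *frame* at $c$ is a chart together with a basis of $Y_c$. Put $Q=\mu^{-1}(\Delta^\circ)$. A frame defines an angle $\theta$ on the part of $Q$ which lies over a neighborhood of $c$.

**Corollary 2.6.** *The lattice $\Lambda$ of $Y_c$ is independent of $c$. It consists of the characters of $L_x$, $x\in\Delta^\circ$, which are trivial on the stabilizer of a point of $Q$. The set $Q$ is a symplectic manifold and a principal $\mathbb T$-bundle over $\Delta^\circ$. In any frame, $(x,\theta)$ are action-angle coordinates on $Q$.*

Proof: By Lemma 2.3, $\mu^{-1}(x)\cong\mathbb T$ for $x\in\Delta^\circ$ near $c$. So the lattice of $Y_c$ has the stated description. This description is locally constant on the connected set $\Delta^\circ$.

If $c\in\Delta^\circ$, then $\mathcal C_c$ is a linear space, $Y_c$ is a torus and $S$ is a point. So $X$ is a manifold over $\Delta^\circ$, and $Q$ is its cross-section. In any chart, $du_x=0$ at the points of $J^{-1}(x)$, by Lemma 2.3. Hence $d^c\rho$ restricts on $Q$ to a constant multiple of $\langle x,d\theta\rangle$. $\square$

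The group $L_x$ is the same for all $x\in\Delta^\circ$, and $\psi^{-1}(\Delta^\circ)=L\times_{L_x}Q$. This set is dense, because $\psi$ induces a homeomorphism $X/L\to\Delta$.

## 3. Change of Local Model

### 3.1. *Moving the center*

**Theorem 3.1.** *(Localization Theorem) Fix a frame at $a\in\Delta$, with variety $Y_a$. For every $c\in\Delta$ near $a$ there is a frame at $c$ whose variety is $(Y_a)_{[c-a]}$, with the induced basis, and whose angle agrees near $c$ with the given one.*

Proof: Work in the model $N$ at $a$, and put $x=c-a$. Let $C\subset N$ be the cross-section $J^{-1}(\mathfrak g_c^*)$ near the orbit $O'=J^{-1}(x)$. It is the cross-section of $M$ at $c$. Form $u=u_x$ from the generators of the face of $\mathcal C_a$ which contains $x$ in its relative interior. By Lemma 2.2, $u$ is smooth near $O'$ and attains its minimum along $O'$. Let $\mathfrak u\subset\mathfrak l_a^{\mathbf C}\subset\mathfrak g_a^{\mathbf C}$ be the Lie algebra of $U_x$. Then $C$ is the locus where $u$ is critical along the $\mathfrak u$-orbits.

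We claim that these orbits are transverse to $C$, of complementary dimension. Let $w\in O'$, and suppose that $\xi=\xi_1+i\xi_2\in\mathfrak u$ satisfies $\xi w\in T_wC$. Here $\xi_1,\xi_2$ are orthogonal to $\mathfrak g_c$. Consider the zero $z=(w,o)$ of the moment map $\tilde J$ on $N\times L_a^{\mathbf C}/P_x$. We have $\xi z=(\xi w,0)$, so
$$0=\langle d\tilde J(\xi z),\xi_2\rangle=\pm|\xi_2z|^2 .$$
Thus $\xi_2$ fixes $o$. This forces $\xi_2=0$, and then $\xi=0$. Since $\dim_{\mathbf R}\mathfrak u=\operatorname{codim}C$, the claim follows.

As a transversal to a holomorphic foliation, $C$ acquires a $G_c$-invariant complex structure near $O'$. Holomorphic $\mathfrak u$-invariant functions restrict to holomorphic functions on $C$. Along $C$, both $du$ and $d^cu$ vanish on the leaves. Hence $d^cu|_C=d^c(u|_C)$. So $u|_C$ is a potential for the symplectic form of $C$, with moment map $J-x$. Its Levi form along $O'$ is nonnegative, because $u$ is minimal there, and it is nondegenerate. Therefore $C$ is Kähler near $O'$.

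Let $(H',V')$ be the stabilizer and the symplectic slice at $w$, and let $N'$ be the corresponding model. Linearize the action of $H'$ holomorphically at $w$, and spread the slice $V'$ by the local action of $G_c^{\mathbf C}$. This identifies a neighborhood of $O'$ in $C$, holomorphically and equivariantly, with a neighborhood of the central orbit in $N'$. It is the holomorphic slice theorem [22].

On this neighborhood we now have two potentials: $u|_C$, and the potential of $N'$. Both are critical along $O'$. The Moser flow of the segment joining them fixes $O'$, so it exists near $O'$. It gives a chart at $c$. By Lemma 2.4, the flow preserves the arguments of the $f_\lambda$ on $Q$.

It remains to identify the variety $Y_c$ of this chart. The elements of $\mathbf C[(Y_a)_{[x]}]$ restrict to $A$-invariant, $G_c$-finite holomorphic germs on $N'$ along $O'$. Expand such a germ in powers of $v\in V'$. Its terms lie in $\mathbf C[Y_c]$, and only finitely many are nonzero since $\mathbf C[Y_c]$ is multiplicity free. We obtain an equivariant homomorphism $\mathbf C[(Y_a)_{[x]}]\to\mathbf C[Y_c]$. It is injective by transversality. Both sides have weight monoid $\Lambda\cap\mathcal C_c$, by (S4), Lemma 2.5 and Corollary 2.6. So it is an isomorphism. $\square$

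### 3.2. *Charts with the same center*

We write $\partial_\sigma$ for the derivative in the direction $\sigma\in\Lambda$. Let $\Sigma_c=\Sigma(Y_c)$.

**Lemma 3.2.** *A smooth $G_c$-invariant function near $O\subset N$ induces on $X_c$ a function $h(x)$. Here $h$ extends smoothly to a neighborhood of $0$ in $\Lambda\otimes\mathbf R$, and $\partial_\sigma h(0)=0$ for all $\sigma\in\Sigma_c$.*

Proof: By Schwarz's theorem [26], the function is a smooth function of finitely many $H$-invariant polynomials on $\mathfrak m^*\times V$. So it suffices to treat one such polynomial $q$.

The holomorphic cotangent bundle of $N$ is $G_c^{\mathbf C}\times_{H^{\mathbf C}}(\mathfrak m^*_{\mathbf C}\times V\times V^*)$. In the left trivialization of $T^*G_c^{\mathbf C}$, the form $\partial|\xi|^2$ is a constant multiple of $\xi$. So, up to constant factors, the section $\partial\rho$ is
$$[g,\eta,v]\mapsto[g\exp(i\xi),\eta,v,\bar v].$$
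Hence $q=\hat q\circ\partial\rho$ for a $G_c^{\mathbf C}$-invariant regular function $\hat q$ on $T^*N$.

For $x=\sum x_j\lambda_j\in\Lambda\otimes\mathbf R$ put $\alpha_x=\sum x_j\,d\log f_{\lambda_j}$. (These forms are used in a similar way in [16].) The function $\hat q(\alpha_x(w))$ is a polynomial in $x$. Its coefficients are regular where no $f_\lambda$ vanishes, and they are invariant under $A^{\mathbf C}$ and under the Borel subgroup. They descend to the open Borel orbit of $Y_c$, so they are constant. Call the resulting polynomial $h(x)$. For $x\in\mathcal C_c^\circ$ we have $\partial\rho=\alpha_x$ on $J^{-1}(x)$, by Lemma 2.3. Therefore $q=h(x)$ on $X_c$.

The linear part $h_1$ of $h$ comes from the part of $\hat q$ which is linear on the fibers. That part is an invariant vector field on $N$. It induces an equivariant derivation of $\mathbf C[Y_c]$, which acts on $E_\lambda$ by the scalar $h_1(\lambda)$. By the Leibniz rule, $h_1$ vanishes on the root monoid. $\square$

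**Lemma 3.3.** *The varieties of any two charts at $c$ can be identified in such a way that a common basis gives angles which satisfy $\theta'=\theta+dh$. Here $h$ is smooth near $c$, and $\partial_\sigma h(c)=0$ for all $\sigma\in\Sigma_c$.*

Proof: A change of base point conjugates $(H,V)$. Unitary $H$-modules which are symplectically isomorphic are unitarily isomorphic. Both operations give holomorphic isometries of the models. So we may assume that the two charts differ by an equivariant symplectomorphism $\gamma$ of a neighborhood of $O\subset N$, which fixes $O$ pointwise and preserves $J$.

Write $\gamma[e,\eta,v]=[\exp\beta,\eta',v']$ with $\beta\in\mathfrak m$. The functions $\beta,\eta',v'$ vanish at the origin, and
$$\eta'+\Phi(v')=\exp(-\beta)\cdot(\eta+\Phi(v)).$$
Hence $\eta'(r^2\eta,rv)=r^2\eta+O(r^3)$. It follows that $\delta_r^{-1}\gamma\,\delta_r$ extends smoothly to $r=0$, where it is induced by a linear symplectic $H$-automorphism of $V$. The group of such automorphisms is connected, since its maximal compact subgroup is a product of unitary groups.

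So $\gamma$ is isotopic to the identity through equivariant symplectomorphisms that fix $O$. The isotopy is generated by closed invariant one-forms which vanish on $O$. A neighborhood of $O$ retracts onto $O$, so these forms have invariant primitives. By Lemma 3.2 the primitives induce functions $h_r(x)$ on $Q$, with $\partial_\sigma h_r(c)=0$. Their flow translates the angle by a constant multiple of $d\int h_r\,dr$. $\square$

In particular $Y_c$ and $\Sigma_c$ do not depend on the chart. For $\sigma\in\Sigma=\bigcup_c\Sigma_c$ put
$$F_\sigma=\{c\in\Delta:\ \sigma\in R_c\}.$$
This is a face of $\Delta$, and it is orthogonal to $\sigma$.

**Corollary 3.4.** *$\Sigma_c=\{\sigma\in\Sigma:\ c\in F_\sigma\}$.*

Proof: By Theorem 3.1 and Lemma 2.1, $\Sigma_c=\Sigma_a\cap R_c$ for $c$ near $a$. So the condition $\sigma\in\Sigma_c$ is both open and closed on the connected set $F_\sigma$. It holds at some point of $F_\sigma$, and it fails outside $F_\sigma$. $\square$

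## 4. Structure Near a Special Orbit

In this section we fix a chart at $c$. We write $L$ for $L_c$, and $Y$ for $Y_c=L^{\mathbf C}\times_{B^{\mathbf C}}S$.

### 4.1. *Essential roots*

The *height* of an irreducible $B^0$-module is the pairing of its highest weight with the sum of the positive coroots of $B^0$. It is invariant under automorphisms of $B^0$, so it is also defined for irreducible $B$-modules.

The finite cover $L^{\mathbf C}\times_{(B^0)^{\mathbf C}}S$ of $Y$ is spherical. Hence $\mathbf C[S]$ is multiplicity free for $B^0$. Filter it by height. By Popov [21], the associated graded algebra is a finitely generated normal domain, isomorphic to $\mathbf C[S]$ as a $B$-module. In it, the product of two irreducible $B^0$-submodules is their Cartan product. Let $S^{hor}$ be its spectrum, and put
$$Y^{hor}=L^{\mathbf C}\times_{B^{\mathbf C}}S^{hor}.$$

Each $E_\lambda\subset\mathbf C[Y]$ is induced from a unique irreducible $B$-submodule of $\mathbf C[S]$. Let $\operatorname{ht}(\lambda)$ be the height of that submodule. Since $\mathbf C[Y^{hor}]$ is a domain, $\operatorname{ht}$ is additive. It is nonnegative on the root monoid.

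**Definition 4.1.** *The essential roots at $c$ are $\Sigma_c^e=\{\sigma\in\Sigma_c:\ \operatorname{ht}(\sigma)=0\}$.*

Thus $Y^{hor}=Y^{\Sigma^e_c}$, and a basis of $Y$ is also a basis of $Y^{hor}$.

**Lemma 4.2.** *Let $\iota:L^{\mathbf C}\times_{B^{\mathbf C}}S\to L^{\mathbf C}\times_{B'^{\mathbf C}}S'$ be an isomorphism between varieties of the form $Y$ or $Y^{hor}$. After composing with an automorphism which multiplies each $f_\lambda$ by a positive number, we have $\iota[g,s]=[gk,\iota_0(s)]$ for some $k\in L$ with $B=kB'k^{-1}$. In particular $\Sigma_c^e$ depends only on the variety $Y$.*

Proof: The zero section is the only closed orbit. The functions pulled back from $L^{\mathbf C}/B^{\mathbf C}$ form the unique invariant complement to its ideal. So $\iota$ respects the zero sections and the bundle projections.

Write $\iota[e,0]=[n,0]$. Maximal compact subgroups are conjugate, so we can choose $n$ with $B=nB'n^{-1}$. Let $n=k\exp(i\xi)$. By uniqueness of the polar decomposition, $B'$ centralizes $\xi$. The maps $[g,s]\mapsto[g\exp(z\xi),s]$ are therefore automorphisms. For real $z$ they lie in a compact group, so for imaginary $z$ they act on the $f_\lambda$ by positive numbers. Compose $\iota$ with the one for $z=-i$. $\square$

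**Lemma 4.3.** *The cone spanned by $\Sigma^e_c$ depends only on $B^0$ and $\mu_S(S)$.*

Proof: As a $B^0$-algebra, $\mathbf C[S^{hor}]$ is the sum of the irreducible modules with highest weights in a monoid $\Gamma_S$, with the Cartan multiplication. By Lemma 2.5, $\mu_S(S)$ determines the cone spanned by $\Gamma_S$. If $\Gamma_S$ and $\Gamma_{S'}$ span the same cone, then both algebras are finite over the subalgebra which belongs to $\Gamma_S\cap\Gamma_{S'}$. Induce from $B^0$ to $L$ and apply (S3). Then apply (S3) again to the finite cover $L^{\mathbf C}\times_{(B^0)^{\mathbf C}}S^{hor}\to Y^{hor}$. $\square$

### 4.2. *Contraction theorem*

Let $\pi:X_c=L\times_B(\mathfrak n^*\times S)\to L/B$ be the bundle projection. It is an equivariant retraction onto the special orbit. Given a basis, write $\pi(x,\theta)$ for its value at the point of $X_c$ with coordinates $(x,\theta)\in\mathcal C_c^\circ\times\mathbb T$.

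**Theorem 4.4.** *(Contraction Theorem) Take frames at $c$ for two spaces $X,X'$. Suppose that $f_\lambda\mapsto f'_\lambda$ extends to an isomorphism of the algebras of $Y^{hor}$ and $Y'^{hor}$. Then there is an equivariant bijection $j:L/B\to L/B'$ with $\pi'(x,\theta)=j\,\pi(x,\theta)$ for all $(x,\theta)$.*

Proof: Positive factors do not affect angles. So by Lemma 4.2 we may assume that $B=B'$, that $S^{hor}=S'^{hor}$, and that the two bases coincide. We shall compute $\pi$ from these data alone.

Choose nontrivial irreducible $B$-submodules $D_1,\dots,D_r$ which generate $\mathbf C[S^{hor}]$, together with invariant Hermitian norms. They embed $S^{hor}$ in $D^*=\bigoplus D_j^*$. This gives a presentation of $Y^{hor}$, with group $L\times B$ and
$$W_0=L^{\mathbf C}\times S^{hor},\qquad \rho_0=|\xi|^2+|z|^2\quad\text{at }(l\exp(i\xi),z).$$
By Lemma 2.3, the coordinates $(x,\theta)$ determine a point $(l\exp(i\xi),z)\in W_0$ up to the action of $B$. We claim that $\pi(x,\theta)=lB$. The theorem follows from this.

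Use the presentation $W=L^{\mathbf C}\times V$ of $Y$, with group $L\times H$ and potential $|\xi|^2+|v|^2$. Its reduction by $H$ is $X_c$, with the same functions $f_\lambda$, and $\pi$ sends $(l\exp(i\xi),v)$ to $lB$. Let $(g,v_0)\in W$ represent $(x,\theta)$.

The $D_j$, viewed in $\mathbf C[S]$, define $K$-invariant maps $F_j:V\to D_j^*$ which together embed $S$. Since $\mathbf C[S]$ is multiplicity free, $F_j$ is homogeneous, of degree $d_j>0$. Let $e_j$ be the height of $D_j$, and choose an integer $k$ with $kd_j>e_j$ for all $j$. For $t>0$ put
$$F^t(v)=\big(t^{e_j}F_j(t^{-k}v)\big)_j,\qquad S_t=F^t(V)\subset D^* .$$
The $S_t$ are fibers of the flat family over $\mathbf C$ defined by the Rees algebra of the height filtration. Its fiber at $0$ is $S^{hor}$. We record three properties.

(a) Every point of $S^{hor}$ is a limit of points of $S_t$ as $t\to0$. This holds because a flat map is open.

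(b) If $v_t\in\Phi^{-1}(\mathfrak b^*)$ and $F^t(v_t)$ is bounded as $t\to 0$, then $v_t\to0$. This holds because each $F_j(v_t)$ tends to $0$.

(c) For $t>0$, the function $f_\lambda$ on $W$ is a positive multiple of $f_{\lambda,t}(g,F^t(v))$. Here $f_{\lambda,t}$ is the restriction to $L^{\mathbf C}\times S_t$ of a regular function on the total family, and $f_{\lambda,0}$ is the basis element of $Y^{hor}$.

Fix $t$, and consider on $W$ the potentials
$$|\xi|^2+|v|^2+\tau|F^t(v)|^2,\qquad 0\le\tau\le1 .$$
They define product metrics, and their $\tau$-derivative depends only on $v$. So *the Moser flow does not move the first coordinate $g$*.

By Lemma 2.4, the flow preserves the angle along the trajectory of $(g,v_0)$, and no $f_\lambda$ vanishes on this trajectory. By Lemma 2.3, the trajectory then consists of minimum points of the corresponding functions $u_x$. These points stay in a compact set, so the trajectory exists up to $\tau=1$.

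We have found a point $(g,v_t)$, of angle $\theta$, which minimizes
$$|\xi|^2+|v|^2+|F^t(v)|^2-\sum x_j\log|f_{\lambda_j,t}|^2 .$$
Let $m_t$ be the minimum value, and let $m_0$ be the minimum of $u_x$ on $W_0$. By (a), (b) and (c), $\limsup_{t\to0}m_t\le m_0$.

Since $g$ is fixed, the $f_{\lambda_j,t}$ grow at most polynomially in $z_t=F^t(v_t)$, uniformly in $t\le 1$. So $z_t$ is bounded, and the numbers $|f_{\lambda_j,t}(g,z_t)|$ are bounded away from zero. Let $z\in S^{hor}$ be a limit point of $z_t$. Then $(g,z)$ minimizes $u_x$ on $W_0$, and it has angle $\theta$. By Lemma 2.3 it is the point of $W_0$ with coordinates $(x,\theta)$. Its first coordinate is $g$, which proves the claim. $\square$

## 5. Classification of Multiplicity Free Reduced Spaces

### 5.1. *Proof of Theorem 1.3*

It is clear that iv. implies i., and that i. implies ii.

Assume ii. The stabilizers over $\Delta^\circ$ determine $\Lambda$, by Corollary 2.6. At $c\in\Delta$, formula (2.1) allows us to choose base points with $B=B'$ and $\mu_S(S)=\mu_{S'}(S')$. By Lemma 4.3, the spherical roots of $Y_c^{hor}$ and $Y_c'^{hor}$ span the same cone. The two varieties have the same weight monoid, so they are isomorphic by (S2). Hence $\Sigma^e_c=\Sigma'^e_c$, which is iii.

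It remains to deduce iv. from iii. Put
$$\Sigma^e=\bigcup_c\Sigma^e_c,\qquad \Xi_c=\{\sigma\in\Sigma^e:\ c\in F_\sigma\}.$$
By Corollary 3.4, $\Sigma_c^e\subset\Xi_c\subset\Sigma_c\cap\Sigma'_c$.

We consider $\mathbb T$-equivariant symplectomorphisms $\Psi:Q\to Q'$ which cover the identity, and which are defined over $U\cap\Delta^\circ$ for some open $U\subset\Delta$. Any two of them differ by a $\mathbb T$-valued function $\phi(x)$, which is locally a differential. Call $\Psi$ *good at* $c\in U$ if there are frames at $c$ for $X$ and $X'$ with the following two properties:

1. $f_\lambda\mapsto f'_\lambda$ extends to an isomorphism of the algebras of $Y_c^{\Xi_c}$ and $Y_c'^{\Xi_c}$;
2. the function $\theta'\circ\Psi-\theta$ of $x$ extends smoothly to a neighborhood of $c$ in $\Delta$, and vanishes at $c$.

*Step 0.* We establish two properties of good maps.

**Lemma 5.1.** *Every $a\in\Delta$ has a neighborhood $U$ over which there is a map $\Psi$ that is good at all points of $U$.*

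Proof: By (S2), $Y_a^{\Xi_a}\cong Y_a'^{\Xi_a}$. Choose bases which correspond under this isomorphism, and define $\Psi$ by $\theta'\circ\Psi=\theta$. For $c$ near $a$, Theorem 3.1 provides frames at $c$ with the same angles. We have $\Xi_c=\Xi_a\cap R_c$. So by Lemma 2.1 the isomorphism localizes to the one required in 1. $\square$

**Lemma 5.2.** *Let $\Psi$ be good at $c$. Then $\Psi+\phi$ is good at $c$ if and only if $\phi$ extends smoothly to a neighborhood of $c$ in $\Delta$, and $\phi(c)\in\mathbb T$ vanishes on $\Xi_c$.*

Proof: Suppose that $\phi$ has these properties. Multiply $f'_\lambda$ by $\exp(-2\pi i\,\phi(c)(\lambda))$. This restores 2., and it preserves 1. by Lemma 2.1.

Conversely, let $\Psi$ and $\Psi+\phi$ be good, with respect to two pairs of frames. Identify the varieties of the two pairs as in Lemma 3.3. The two bases for $X$ then differ by a character $\chi$, and those for $X'$ by a character $\chi'$. By 1. and Lemma 2.1, $\chi/\chi'$ is trivial on $\Xi_c$. By 2. and Lemma 3.3, $\phi$ is smooth near $c$, and
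$$\phi(c)=\tfrac1{2\pi}\arg(\chi/\chi')+dh(c),$$
where $\partial_\sigma h(c)=0$ for all $\sigma\in\Xi_c$. $\square$

*Step 1.* We construct a global map over $\Delta^\circ$. Cover $\Delta$ by finitely many sets $U_i$, each the intersection of $\Delta$ with a small ball centered at a point $a_i\in\Delta$. We require that $U_i$ carries a map $\Psi_i$ as in Lemma 5.1, and that $U_i$ meets a face $F_\sigma$ only if $a_i\in F_\sigma$. Let $\chi_i$ be a subordinate partition of unity, obtained by normalizing bump functions of $|x-a_i|^2$. Since $F_\sigma$ is orthogonal to $\sigma$,
$$\partial_\sigma\chi_i=0\quad\text{on }F_\sigma .\tag{5.1}$$

By Lemma 5.2, $\Psi_i-\Psi_j=dh_{ij}$, where $h_{ij}$ is smooth on the convex set $U_i\cap U_j$. The sums $h_{ij}+h_{jk}+h_{ki}$ are affine functions with integral linear part. They form a Čech cocycle with constant coefficients, for a convex cover of a convex set. So we can adjust the $h_{ij}$ by such affine functions and make these sums vanish.

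Then $h_{ij}=h_i-h_j$, with $h_i=\sum_k\chi_kh_{ik}$. The maps $\Psi_i-dh_i$ therefore glue to a single map $\Psi_*:Q\to Q'$.

*Step 2.* We correct $\Psi_*$ along the faces. Let $\sigma\in\Sigma^e$. By Lemma 5.2, the functions $\partial_\sigma h_i$ agree modulo $\mathbf Z$ on the overlaps in $F_\sigma$. As $F_\sigma$ is convex, there is a continuous function $g_\sigma:F_\sigma\to\mathbf R$ such that $\partial_\sigma h_i-g_\sigma$ is an integer constant on each $U_i\cap F_\sigma$.

The roots $\sigma\in\Sigma^e$ whose faces meet $U_i$ all belong to $\Sigma_{a_i}$, so they are linearly independent by (S1). Subtracting a linear function from $h_i$, we obtain a function $\tilde h_i$ with $\partial_\sigma\tilde h_i=g_\sigma$ on $U_i\cap F_\sigma$ for every $\sigma\in\Sigma^e$. Put
$$h=\sum\chi_i\tilde h_i,\qquad \Psi=\Psi_*+dh .$$
By (5.1), $\partial_\sigma h=g_\sigma$ on $F_\sigma$. Thus $\Psi-\Psi_i=d(h-h_i)$ is smooth on $U_i$, and $\partial_\sigma(h-h_i)$ is an integer on $U_i\cap F_\sigma$. By Lemma 5.2, $\Psi$ is good at every point of $\Delta$.

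*Step 3.* We extend $\Psi$ over the boundary. By the cross-section theorem, $\Psi$ induces an $L$-equivariant symplectomorphism
$$\varphi:\psi^{-1}(\Delta^\circ)\to\psi'^{-1}(\Delta^\circ)$$
which intertwines the moment maps. We show that $\varphi$ has a limit at every point $p\in X$.

Let $c=\psi(p)$, and take frames at $c$ which show that $\Psi$ is good there. The projection $\pi$ extends to an $L$-equivariant retraction of a neighborhood of $\psi^{-1}(c)=L/B$ onto this orbit. By compactness, a sequence $p_n$ converges to $p$ if and only if $\psi(p_n)\to c$ and $\pi(p_n)\to p$. The same is true in $X'$.

Since $\Sigma_c^e=\Sigma'^e_c\subset\Xi_c$, the isomorphism in 1. induces an isomorphism for $Y_c^{hor}$ and $Y_c'^{hor}$. So the Contraction Theorem applies. Extend its bijection $j$ equivariantly to $L/B\to L/B'$.

Let $p_n=l_n\cdot(x_n,\theta_n)$ converge to $p$, with $l_n\in L$ and $x_n\in\Delta^\circ$. By 2., $\varphi(p_n)=l_nt_n\cdot(x_n,\theta_n)$ in the coordinates of $X'$, where $t_n\in T$ tends to $1$. Therefore
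$$\pi'(\varphi(p_n))=(l_nt_nl_n^{-1})\cdot j\,\pi(p_n)\longrightarrow j(p).$$
Since also $\psi'(\varphi(p_n))\to c$, we get $\varphi(p_n)\to j(p)$.

So $\varphi$ extends to a continuous map $X\to X'$. The same argument applies to $\varphi^{-1}$, and by density the two extensions are mutually inverse. The extension of $\varphi$ is equivariant and satisfies $\mu'\circ\varphi=\mu$, again by density. This proves iv. $\square$

### 5.2. *Proof of Theorem 1.4, and examples*

By Corollary 3.4, Lemma 2.5 and (S2), the data $(\Delta,\Lambda,\Sigma)$ determine every $Y_c$. By Lemma 4.2 they determine every $\Sigma^e_c$. So part i. follows from Theorem 1.3.

By Theorem 3.1, the isomorphism class of $Y_c$ is constant on each open face of $\Delta$. Given $\Delta$ and $\Lambda$, there are finitely many possibilities on each face, by (S2). This proves ii.

For a torus there are no roots. If the action is effective, then $\Lambda$ is the whole weight lattice. This proves iii. $\square$

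The reduced Delzant spaces of [19] are multiplicity free by the Orbit Theorem of that paper, so iii. applies to all of them.

**Example 5.3.** Let $L=SO(3)$, and consider the two spaces of the introduction at $c=0$. For $S^2\times S^2$ we have $B=SO(2)$, the slice $S$ is a point, and $Y_0=SO(3,\mathbf C)/SO(2,\mathbf C)$. Its spherical root is essential. For $\mathbf{CP}^2/\mathbf Z_2$ we have $B=L$ and $Y_0=\mathbf C^2/\pm1$. This variety has the same weight monoid and no spherical root.

**Example 5.4.** Let $SU(2)\times U(1)^2$ act on $\mathbf C^2\oplus\mathbf C^2$, and reduce by the circle with weights $(2,-1)$. The quotient has coordinate ring $\bigoplus_nS^n\mathbf C^2\otimes S^{2n}\mathbf C^2$. It is spherical, and it has a spherical root $\sigma$. Make it compact by a symplectic cut.

On the zero level we have $|w|^2=2|z|^2$, where $(z,w)\in\mathbf C^2\oplus\mathbf C^2$. So the $SU(2)$-moment map vanishes only at the origin, and $F_\sigma$ is the corresponding vertex $c$ of $\Delta$. There $B=L$, so $\operatorname{ht}(\sigma)>0$. Thus $\Sigma\neq\emptyset$, while $\Sigma^e=\emptyset$. By Theorem 1.3, this space is equivariantly homeomorphic to any multiplicity free reduced space which has the same polytope and lattice and no spherical roots.
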